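\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\T}{\mathcal T}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\grad}{grad}
\numberwithin{equation}{section}

\begin{document}

\title[Higher-power harmonic fields and symmetric criticality]
{Higher-power harmonic vector fields and symmetric criticality}
\author{Claude}
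\date{Autonomous unpublished manuscript}

\keywords{Higher-power energy, harmonic unit vector field, twisted skyrmion, unimodular Lie group, Milnor map, symmetric criticality}
\subjclass[2020]{53C43, 53C30, 58E20, 58E30}

\begin{abstract}
A short proof is given of the Ramachandran--Wood classification of left-invariant higher-power harmonic vector fields on $3$-dimensional unimodular Lie groups, viewed as sections of the tangent bundle, as sections of the unit tangent bundle, and as maps into the unit tangent bundle. Unimodularity reduces each variational problem to the linear algebra of $3\times3$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

The energy density of a map between Riemannian manifolds is the trace of its pullback metric. Eells and Sampson \cite{ES} suggested that the other elementary invariants of this tensor should also be studied. The resulting \textsl{higher-power energies} were investigated for maps and sections by Ramachandran and Wood \cite{RW}, whose paper culminates in a classification of the critical left-invariant vector fields on a $3$-dimensional unimodular Lie group $G$ with an arbitrary left-invariant metric \cite[Thms.~5.3, 5.7, 5.8, 5.12, 5.14]{RW}. This extends work of Gonz\'alez-D\'avila and Vanhecke \cite{GDV} on ordinary energy, and of Tsukada and Vanhecke \cite{TV} on volume.

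The proof in \cite{RW}, the only one we know of the full result, derives general Euler--Lagrange equations and then evaluates them on $G$. This requires the second covariant derivative of the field, the divergences of two Newton tensors, and several contractions of the Riemann tensor. The proof given here needs none of these.

In \S\ref{sec:psc} we show that an invariant field is critical exactly when it is critical for the energy \emph{density}, regarded as a function on the finite-dimensional manifold of invariant competitors (Lemma \ref{lem:psc}). This is a form of Palais' Principle of Symmetric Criticality \cite{Pal}, which is set aside in \cite{RW} because $G$ need not be compact. However, for compactly supported variations it is enough that $G$ be unimodular. That fact is not new: it was observed in cosmology by Hawking \cite{Haw} and developed in general by Anderson, Fels and Torre \cite{AF,FT,Tor}. To our knowledge the idea of testing an invariant unit field against a function on the unit sphere of the Lie algebra goes back to \cite{TV,GDV}. We include the few lines of proof that our case requires.

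In \S\ref{sec:fields} we apply the lemma to sections. On the unit sphere the densities are quadratic forms, and the equations for harmonic fields, $2$-harmonic fields and twisted skyrmions are all instances of the single equation \eqref{eq:EL}. In \S\ref{sec:maps} we apply it to maps into the unit tangent bundle. The additional competitors are right translates of invariant fields, and they contribute just one further condition: for $r=1,2$ the Cauchy--Green tensor must commute with Milnor's structure map, and for $r=3$ there is no condition. This step is an invariant version of the stress-energy method of Baird and Eells \cite{BE}; a similar trace condition is known for harmonic homomorphisms \cite[\S2]{BB}.

Theorems \ref{thm:TG}, \ref{thm:UG} and \ref{thm:maps} together give the whole classification, including the formulae for the tension fields. One point of wording needs care. The ``$2$-dimensional subalgebras'' of \cite[Thms.~5.7, 5.8]{RW} must be understood to be abelian, as they are in the proofs there; otherwise the statements fail (Remark \ref{rem:abelian}).

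Numbering in \cite{RW} refers to the arXiv version of February 2019, and no result of that paper is used. Everything is smooth, and `invariant' means left-invariant. All variations are compactly supported, energies being computed over a compact region containing the support.

\section{Higher-power energy and symmetric criticality}
\label{sec:psc}

Let $G$ be a Lie group with an invariant metric $\langle\cdot,\cdot\rangle$ and Levi-Civita connection $\nabla$. Let $\fg$ be its Lie algebra of invariant vector fields, $S\subset\fg$ the unit sphere, and $e_1,\dots,e_n$ an orthonormal basis of $\fg$. Write $\eps_r(B)$ for the $r$-th elementary symmetric function of the eigenvalues of an endomorphism $B$, and $B^*$ for its adjoint.

The terminology is that of \cite{RW}. A map $\varphi$ from $G$ to a Riemannian manifold has \textsl{Cauchy--Green tensor} $(d\varphi)^*d\varphi$, and a vector field $\s$ on $G$ has \textsl{vertical Cauchy--Green tensor} $\alpha=(\nabla\s)^*\nabla\s$. The corresponding energies are:
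$$
\E_r(\varphi)=\frac12\int\eps_r\bigl((d\varphi)^*d\varphi\bigr)\vol,
\qquad
\E^v_r(\s)=\frac12\int\eps_r(\alpha)\vol .
$$
A critical point of $\E_r$ is an \textsl{$r$-harmonic map}. A critical point of $\E_r^v$ among all vector fields is an \textsl{$r$-harmonic vector field}, and among unit fields an \textsl{$r$-harmonic unit vector field}. A \textsl{twisted $2$-skyrmion} is a critical point among unit fields of $c_1\E_1^v+c_2\E_2^v$, where $c_1,c_2>0$. A field is \textsl{$r$-parallel} if $\nabla\s$ has rank less than $r$ everywhere; equivalently, if $\eps_r(\alpha)=0$.

The unit tangent bundle $UG$ carries the Sasaki metric. The left translations of $G$ therefore act on it isometrically, and a unit field $\s$, viewed as a map $G\to UG$, has Cauchy--Green tensor $1+\alpha$.

Finally, the first two \textsl{vertical tension fields} of a vector field $\s$ are:
$$
\T_r(\s)=\tr\nabla(\nabla\s\circ\nu_{r-1}),
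\qquad \nu_0=1,\quad \nu_1=\tr\alpha-\alpha .
$$
Since $\eps_1=\tr\alpha$ and $2\eps_2=(\tr\alpha)^2-\tr\alpha^2$, we have $\dot\eps_r=\tr(\nu_{r-1}\dot\alpha)$ for $r=1,2$. Hence, for a variation with $\dot\s=w$:
\begin{equation}
\frac{d}{dt}\Big|_{t=0}\E_r^v(\s_t)
=\int\langle\nabla\s\circ\nu_{r-1},\nabla w\rangle\vol
=-\int\langle\T_r(\s),w\rangle\vol .
\label{eq:tension}
\end{equation}
This serves only to identify the tension fields. The classification rests on the following lemma.

\begin{lem}\label{lem:psc}
Suppose $G$ is unimodular. Let $N$ be a manifold, and $F(q;v_1,\dots,v_n)$ a smooth function of $q\in N$ and $v_i\in T_qN$. For $u\colon G\to N$ write $e_iu=du(e_i)$, and put:
$$
\mathcal F(u)=\int F(u;e_1u,\dots,e_nu)\vol,
\qquad
f(q)=F(q;0,\dots,0).
$$
If $u_t$ is a variation of the constant map $q$, with variation field $w\colon G\to T_qN$, then:
\begin{equation}
\frac{d}{dt}\Big|_{t=0}\mathcal F(u_t)=\int df_q(w)\vol .
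\label{eq:psc}
\end{equation}
Thus the constant map $q$ is critical for $\mathcal F$ if and only if $q$ is critical for $f$.
\end{lem}

\begin{proof}
For small $t$ the maps $u_t$ take values in one chart about $q$. There the chain rule gives the derivative of the integrand as $df_q(w)+\sum_i b_i(e_iw)$, where the covectors $b_i=\partial F/\partial v_i\,(q;0,\dots,0)$ are constant. By unimodularity $\operatorname{div}e_i=-\tr\ad e_i=0$, so $\int e_iw\vol=0$. This proves \eqref{eq:psc}. For the last assertion, take $w$ to be a bump function times an arbitrary vector of $T_qN$.
\end{proof}

\section{Invariant vector fields in dimension three}
\label{sec:fields}

From now on $G$ is unimodular and $3$-dimensional. Orient $\fg$, and let $\times$ be its cross product. We use two facts due to Milnor \cite[\S4]{Mil}. First, $[X,Y]=L(X\times Y)$ for a self-adjoint endomorphism $L$ of $\fg$, whose eigenvectors are called \textsl{principal structure directions}. Choose $e_1,e_2,e_3$ positively oriented with $Le_i=\lambda_ie_i$, and define the \textsl{Milnor map} and its eigenvalues by:
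$$
M=\tfrac12\tr L-L,\qquad Me_i=\mu_ie_i .
$$
Second, $\Ric e_i=2\mu_j\mu_ke_i$ for $\{i,j,k\}=\{1,2,3\}$; that is, $\Ric=2\adj M$, where $\adj$ denotes the adjugate matrix.

Note that $L=\tr M-M$, so $\lambda_k=\mu_i+\mu_j$. Checking on the basis, this gives:
\begin{equation}
[X,Y]=MX\times Y+X\times MY .
\label{eq:bracket}
\end{equation}
The invariant metric connection defined on $\fg$ by $\nabla_XY=MX\times Y$ is therefore torsion-free, and so is the Levi-Civita connection.

Let $\s\in\fg$, and write $v\otimes v$ for the endomorphism $X\mapsto\langle X,v\rangle v$. From $\nabla_X\s=MX\times\s$ we get:
\begin{equation}
\alpha=MPM,\qquad P=|\s|^2-\s\otimes\s .
\label{eq:alpha}
\end{equation}
Here $\det P=0$ and $\adj P=|\s|^2\,\s\otimes\s$. In dimension three $\eps_2=\tr\adj$, and $\adj\alpha=\adj M\adj P\adj M$. Hence the densities $f_r(\s)=\eps_r(\alpha)$ are:
\begin{equation}
f_1=\|M\|^2|\s|^2-|M\s|^2,
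\qquad
f_2=\tfrac14|\s|^2\,|\Ric\s|^2,
\qquad
f_3=0,
\label{eq:densities}
\end{equation}
where $\|M\|^2=\tr M^2$.

An arbitrary vector field is a map $u\colon G\to\fg$, with covariant derivatives $e_iu+Me_i\times u$, and the invariant fields are the constant maps. So Lemma \ref{lem:psc} applies to the vertical energies, with $N=\fg$ for all fields and $N=S$ for unit fields. In particular, \eqref{eq:tension} and \eqref{eq:psc} give $\T_r(\s)=-\frac12\grad f_r(\s)$ for $r=1,2$.

\begin{thm}\label{thm:TG}
A non-zero $\s\in\fg$ is an $r$-harmonic vector field if and only if it is $r$-parallel. This happens exactly in the following cases:
\begin{itemize}
\item[\rm a)] $r=1$, the metric is flat, and $\s\perp[\fg,\fg]$;
\item[\rm b)] $r=2$ and $\Ric\s=0$;
\item[\rm c)] $r=3$.
\end{itemize}
\end{thm}

\begin{proof}
The function $f_r$ is non-negative and homogeneous of degree $2r$ on $\fg$, so its critical points are its zeros. By Lemma \ref{lem:psc} this proves the first assertion, and (b) and (c) follow from \eqref{eq:densities}.

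For (a), $\s$ is parallel if and only if $\im M\subseteq\R\s$. As $M$ is self-adjoint, this says that $M$ has rank at most one and $M\s=(\tr M)\s$. The first condition is $\Ric=2\adj M=0$, which in dimension three is flatness. The second is $L\s=0$, or equivalently $\s\perp\im L=[\fg,\fg]$.
\end{proof}

Let $\cH_r\subseteq S$ be the set of invariant $r$-harmonic unit vector fields, and $\cZ_r\subseteq S$ the set of $r$-parallel ones.

\begin{thm}\label{thm:UG}
Let $\s\in S$. Then:
$$
\T_1(\s)=M^2\s-\|M\|^2\s,
\qquad
-4\,\T_2(\s)=|\Ric\s|^2\s+\Ric^2\s .
$$
Moreover:
\begin{itemize}
\item[\rm i)] $\s\in\cH_1$ if and only if $\s$ is an eigenvector of $M^2$, if and only if $\s$ is a principal structure direction or lies in a $2$-dimensional abelian subalgebra.
\item[\rm ii)] $\s\in\cH_2$ if and only if $\s$ is an eigenvector of $\Ric^2$, if and only if $\s\in\cH_1$ or $\Ric\s=0$.
\item[\rm iii)] $\cH_3=S$.
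\item[\rm iv)] For any $c_1,c_2>0$, $\s$ is a twisted $2$-skyrmion if and only if $\s\in\cH_1$.
\end{itemize}
In particular $\cH_r=\cH_{r-1}\cup\cZ_r$ for $r=2,3$.
\end{thm}

\begin{proof}
The tension fields are obtained by differentiating \eqref{eq:densities}, and (iii) holds because $f_3=0$. Now let $c_1,c_2\geqslant0$. On $S$ we have:
$$
c_1f_1+c_2f_2=c_1\|M\|^2-\langle Q\s,\s\rangle,
\qquad
Q=c_1M^2-\tfrac14c_2\Ric^2 .
$$
By Lemma \ref{lem:psc}, $\s$ is critical for $c_1\E^v_1+c_2\E^v_2$ if and only if it is an eigenvector of $Q$. The eigenvalues $\eta_i=c_1\mu_i^2-c_2\mu_j^2\mu_k^2$ of $Q$ satisfy:
$$
\eta_j-\eta_i=(c_1+c_2\mu_k^2)(\mu_j^2-\mu_i^2).
$$
Comparing components, it follows that $\s\times Q\s=(c_1+c_2M^2)(\s\times M^2\s)$. Also $\s\times M^2\s=[\s,M\s]$ by \eqref{eq:bracket}. So $\s$ is critical if and only if:
\begin{equation}
(c_1+c_2M^2)\,[\s,M\s]=0 .
\label{eq:EL}
\end{equation}
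If $c_1>0$ then $c_1+c_2M^2$ is invertible, and the equation is $[\s,M\s]=0$ whatever the value of $c_2$. This proves (iv).

For (i), suppose $[\s,M\s]=0$. Then either $M\s\in\R\s$, or $\s$ and $M\s$ span an abelian plane. Conversely, the bracket certainly vanishes if $M\s\in\R\s$. If $\s$ lies in an abelian plane, then $L$ annihilates the normal to that plane. The plane is thus preserved by $L$ and by $M$, and again $[\s,M\s]=0$.

For (ii), $\cH_2$ is the set of unit eigenvectors of $\Ric^2$. It contains $S\cap\ker\Ric$, and by \eqref{eq:EL} it contains $\cH_1$, with equality $\cH_2=\cH_1$ when $M$ is invertible. If instead some $\mu_k=0$, then $\Ric$ annihilates $e_k^\perp$, so a unit eigenvector of $\Ric^2$ either lies in $\ker\Ric$ or is $\pm e_k\in\cH_1$.

The last assertion now follows from Theorem \ref{thm:TG}.
\end{proof}

\begin{rem}
The sets $\cH_1$ and $\cH_2$ consist of the unit eigenvectors of the diagonal matrices $M^2$ and $\Ric^2$. Each is therefore three antipodal pairs, a great circle with its poles, or all of $S$, according as the matrix has three, two or one distinct eigenvalues. The lists for the six unimodular Lie algebras can be read off from $\mu_i^2-\mu_j^2=(\lambda_j-\lambda_i)\lambda_k$ and $\Ric e_i=2\mu_j\mu_ke_i$.
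\end{rem}

\begin{rem}\label{rem:abelian}
The word `abelian' cannot be omitted from Theorem \ref{thm:UG}. Take $(\lambda_1,\lambda_2,\lambda_3)=(2,2,-2)$, so that $\fg=\mathfrak{sl}(2)$, and let $\s=(e_1-e_3)/\sqrt2$. Then $[e_2,\s]=-2\s$, so $\s$ lies in a $2$-dimensional subalgebra. But $M^2=\operatorname{diag}(1,1,9)$ and $\Ric^2=\operatorname{diag}(36,36,4)$, so $\s$ belongs to neither $\cH_1$ nor $\cH_2$.
\end{rem}

\section{Invariant vector fields as maps}
\label{sec:maps}

We now allow $\s\colon G\to UG$ to vary through maps that need not be sections. Left translation identifies $UG$ with $G\times S$, on which $G$ acts isometrically by $x\cdot(a,v)=(xa,v)$.

\begin{thm}\label{thm:maps}
Let $\s\in S$. For $r=1,2$, $\s$ is an $r$-harmonic map $G\to UG$ if and only if it is a principal structure direction. It is a $3$-harmonic map if and only if $\s\in\cH_1$.
\end{thm}

\begin{proof}
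Every map $\varphi\colon G\to UG$ can be written uniquely as $\varphi(x)=x\cdot u(x)$, with $u\colon G\to UG$. If $\tilde e_i$ is the vector field on $UG$ generating the action of $\exp(te_i)$, then:
$$
d\varphi(e_i)=x\cdot\bigl(\tilde e_i(u)+e_iu\bigr).
$$
Since $x$ acts isometrically, the density of $\E_r(\varphi)$ depends only on $u$ and the $e_iu$. So Lemma \ref{lem:psc} applies with $N=UG$.

The constant map $u=(a,\s)$ corresponds to $\varphi(x)=(xa,\s)$, which is right translation by $a$ followed by the section $\s$. Right translation acts on $\fg$ by $A=\Ad(a^{-1})$, so this map has density:
$$
h_r(a,\s)=\eps_r(A^*\beta A),
\qquad
\beta=1+\alpha=1+M^2-M\s\otimes M\s,
$$
by \eqref{eq:alpha}. Thus $\s$ is an $r$-harmonic map if and only if both partial derivatives of $h_r$ vanish at $(e,\s)$, where $e$ is the identity of $G$.

\smallskip\noindent
\textit{Varying $\s$.} At $a=e$ the functions $h_r=\eps_r(1+\alpha)$ are:
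$$
h_1=3+f_1,\qquad h_2=3+2f_1+f_2,\qquad h_3=1+f_1+f_2 .
$$
In each case the coefficient of $f_1$ is positive. By \eqref{eq:EL}, the derivative along $S$ vanishes if and only if $\s\in\cH_1$.

\smallskip\noindent
\textit{Varying $a$.} Take $a=\exp(-tX)$ with $X\in\fg$. Then $A=\exp(t\ad X)$, and $\det A=1$ by unimodularity. Since $\eps_2(B)=\det B\,\tr B^{-1}$ for invertible $B$:
$$
h_1=\tr(\beta AA^*),\qquad
h_2=\det\beta\,\tr\bigl(\beta^{-1}(AA^*)^{-1}\bigr),\qquad
h_3=\det\beta .
$$
So $h_3$ is constant in $t$, which settles the case $r=3$. The derivatives of $h_1$ and $h_2$ at $t=0$ are $2\tr(\beta\ad X)$ and $-2\det\beta\,\tr(\beta^{-1}\ad X)$. Now $\ad X=LC$, where $C\colon Y\mapsto X\times Y$ ranges over all skew-adjoint endomorphisms. The derivative therefore vanishes for all $X$ if and only if $\beta L$ (for $r=1$) or $\beta^{-1}L$ (for $r=2$) is self-adjoint. In both cases this means that $\beta$ commutes with $L$. Equivalently, $M\s\otimes M\s$ commutes with $M$; that is:
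\begin{equation}
M\s\times M^2\s=0 .
\label{eq:horizontal}
\end{equation}

A principal structure direction lies in $\cH_1$ and satisfies \eqref{eq:horizontal}. Conversely, if $\s\in\cH_1$ then $M^2\s=|M\s|^2\s$, and \eqref{eq:horizontal} becomes $|M\s|^2\,M\s\times\s=0$. Hence $M\s\in\R\s$, and $\s$ is a principal structure direction.
\end{proof}

\begin{rem}
The proof of Lemma \ref{lem:psc} needs $F$ to be smooth only near $(q;0,\dots,0)$, so it also applies to the volume functional. The reduced density is then $\sqrt{h_3}$, which has the same critical points as $h_3>0$. Hence $\s\colon G\to UG$ is a minimal immersion if and only if $\s\in\cH_1$, as found in \cite{TV,GDV}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AF}
I.~M. Anderson and M.~E. Fels, \textit{Symmetry reduction of variational bicomplexes and the principle of symmetric criticality}, Amer. J. Math. \textbf{119} (1997), 609--670.

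\bibitem{BE}
P.~Baird and J.~Eells, \textit{A conservation law for harmonic maps}, Geometry Symposium Utrecht 1980, Lecture Notes in Math. \textbf{894}, Springer, 1981, 1--25.

\bibitem{BB}
S.~Boubekeur and M.~Boucetta, \textit{Biharmonic and harmonic homomorphisms between Riemannian three dimensional unimodular Lie groups}, arXiv:2010.02611.

\bibitem{ES}
J.~Eells and J.~H. Sampson, \textit{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. \textbf{86} (1964), 109--160.

\bibitem{FT}
M.~E. Fels and C.~G. Torre, \textit{The principle of symmetric criticality in general relativity}, Class. Quantum Grav. \textbf{19} (2002), 641--676.

\bibitem{GDV}
J.~C. Gonz\'alez-D\'avila and L.~Vanhecke, \textit{Invariant harmonic unit vector fields on Lie groups}, Boll. Unione Mat. Ital. (8) \textbf{5-B} (2002), 377--403.

\bibitem{Haw}
S.~W. Hawking, \textit{On the rotation of the universe}, Mon. Not. R. Astron. Soc. \textbf{142} (1969), 129--141.

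\bibitem{Mil}
J.~Milnor, \textit{Curvatures of left invariant metrics on Lie groups}, Adv. Math. \textbf{21} (1976), 293--329.

\bibitem{Pal}
R.~S. Palais, \textit{The principle of symmetric criticality}, Comm. Math. Phys. \textbf{69} (1979), 19--30.

\bibitem{RW}
A.~Ramachandran and C.~M. Wood, \textit{Higher-power harmonic maps and sections}, Ann. Global Anal. Geom. \textbf{63} (2023), article 6; arXiv:1902.03134.

\bibitem{Tor}
C.~G. Torre, \textit{Symmetric criticality in classical field theory}, arXiv:1011.3429.

\bibitem{TV}
K.~Tsukada and L.~Vanhecke, \textit{Invariant minimal unit vector fields on Lie groups}, Period. Math. Hungar. \textbf{40} (2000), 123--133.

\end{thebibliography}

\end{document}
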